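\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Maximal connectivity graph-codes by induction on the degree]
{Maximal connectivity graph-codes by induction on the degree:\\
a short proof that $f(d)=2^{d}$ for all $d\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A \emph{connectivity code} for a graph $H$ is a collection of edge sets, any two of which differ in a connected spanning subgraph of $H$. In a $d$-regular graph such a code has at most $2^{d}$ members. Alon asked whether infinitely many $d$-regular graphs reach this bound for each $d\ge 4$. Tian recently proved that they do, with bipartite graphs and linear codes, by combining a first-moment count in $\mathrm{GL}_{d}(2)$, computer certificates in small degrees, and random lifts.

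We give a short explicit proof of the same theorem. In degree four we write down a code on the circulant graph on $\ZZ_{4n}$ with steps $1$ and $3$. We then show that three copies of an example of degree $d$, joined by a perfect matching, form an example of degree $d+1$. No probability, estimates or computer calculations are involved.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. We regard a set of edges of $H=(V,E)$ both as a spanning subgraph of $H$ and as a vector in $\FF_{2}^{E}$, so that addition is symmetric difference. In particular, an edge set is called \emph{connected} only if it connects all of $V$. In the terminology of Alon \cite{AlonConn}, a set $\mathcal{C}\subseteq\FF_{2}^{E}$ is a \emph{connectivity code} if the sum of any two distinct members is connected. It is \emph{linear} if it is a subspace. We write $m(H)$ for the size of a largest connectivity code for $H$.

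A $d$-regular graph satisfies $m(H)\le 2^{d}$ (Lemma~\ref{lem:upper}). Complete graphs reach this bound \cite{AGKMS}, and so does the torus $C_{3}\times C_{3}$ \cite{BGMW}, whereas $C_{3}\times C_{s}$ does not when $s>36$ \cite{AlonConn}. Let $f(d)$ be the largest number that equals $m(H)$ for infinitely many pairwise nonisomorphic $d$-regular graphs $H$. Alon \cite{AlonConn} showed that $f(2)=2$ and $f(3)=4$. By applying the Lov\'asz Local Lemma to expanders he also obtained $f(d)=2^{d}$ for all sufficiently large $d$, and he asked about the degrees in between \cite{AlonConn,AlonSurvey}.

\begin{question}[Alon]\label{q:alon}
Does $f(d)$ equal $2^{d}$ whenever $d\ge 4$?
\end{question}

Tian \cite{Tian} settled Question~\ref{q:alon} with the following theorem. Our contribution is a simpler proof of it.

\begin{theorem}[Tian]\label{thm:main}
Let $d\ge 4$. Infinitely many pairwise nonisomorphic finite simple $d$-regular bipartite graphs have a linear connectivity code of dimension $d$. Consequently $f(d)=2^{d}$.
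\end{theorem}

The proof in \cite{Tian} labels the edges of $K_{d,d}$ using the powers of a matrix with irreducible characteristic polynomial, in such a way that each nonzero codeword is connected and is not a tree. For $d\ge 7$ a suitable matrix is found by a first-moment estimate over a conjugacy class of $\mathrm{GL}_{d}(2)$. The degrees $4$, $5$ and $6$ rest on a computer check. Random voltage lifts then supply the infinite families.

We use induction on $d$, so that an infinite family has to be constructed in one degree only. There are two steps.

\begin{enumerate}
\item[(i)] \emph{A periodic code in degree four.} A formula of period four defines a code on the circulant graph on $\ZZ_{4n}$ with steps $1$ and $3$. Up to rotation it has five nonzero words, and in each of them the translates of one short path connect all the vertices (Section~\ref{sec:base}).
\item[(ii)] \emph{Three copies and a matching.} We join three copies of an example of degree $d$ by a perfect matching, and let the $i$th copy encode a message of $d+1$ bits with its $i$th bit deleted. Each copy is then disconnected for just one nonzero message, and for that message the matching attaches all its vertices to the other two copies (Section~\ref{sec:step}).
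\end{enumerate}

The graphs obtained have $4n\cdot 3^{d-4}$ vertices, where $n\ge 2$ is arbitrary. Tian's argument also yields the following by-product. It is not needed for Theorem~\ref{thm:main}, but in Section~\ref{sec:kdd} we recover it from step~(i) by a similar induction.

\begin{proposition}[Tian]\label{prop:kdd}
If $d\ge 4$, then $m(K_{d,d})=2^{d}$.
\end{proposition}

\section{Linear encodings}\label{sec:encodings}

We begin with the standard upper bound; see \cite{AlonConn,BGMW}.

\begin{lemma}\label{lem:upper}
Every $d$-regular graph $H$ with $d\ge 1$ satisfies $m(H)\le 2^{d}$.
\end{lemma}

\begin{proof}
Among more than $2^{d}$ edge sets, two agree on the $d$ edges at a given vertex. That vertex is isolated in their sum.
\end{proof}

Let $H$ have at least two vertices. A \emph{$d$-encoding} of $H$ is a linear map
\[
c\colon\FF_{2}^{d}\to\FF_{2}^{E(H)}
\]
such that $c(a)$ is connected for every $a\ne 0$. Such a map is injective, because the empty edge set is not connected. Since $c(a)+c(b)=c(a+b)$, its image is a linear connectivity code of dimension $d$. This is a restatement of the vector labellings of \cite[Lemma~2.1]{AlonConn}, which are also used in \cite{Tian}.

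\section{A periodic code for \texorpdfstring{$d=4$}{d=4}}\label{sec:base}

For $n\ge 2$ let $G_{n}$ be the graph on $\ZZ_{4n}$ with the \emph{short} edges $\{v,v+1\}$ and the \emph{long} edges $\{v,v+3\}$, for all $v\in\ZZ_{4n}$. The residues $\pm1,\pm3$ are distinct and odd, so $G_{n}$ is simple, $4$-regular and bipartite.

\begin{lemma}[Base case]\label{lem:base}
For every $n\ge 2$ the graph $G_{n}$ has a $4$-encoding.
\end{lemma}

\begin{proof}
Given $a=(a_{0},a_{1},a_{2},a_{3})\in\FF_{2}^{4}$, put $s=a_{0}+a_{1}+a_{2}+a_{3}$. Reading subscripts modulo $4$, define $c(a)$ by
\[
\{v,v+1\}\in c(a)\iff a_{v}=1,\qquad\quad
\{v,v+3\}\in c(a)\iff a_{v}+s=1.
\]
The map $c$ is linear, and each $c(a)$ is invariant under $v\mapsto v+4$.

A cyclic shift of the coordinates of $a$ only rotates $c(a)$. Up to such shifts there are five nonzero vectors: two of weight $2$, and one each of weights $1$, $3$ and $4$. For each of them the table lists the residues of $v$ modulo $4$ for which the short and long edges are present, followed by a path $P$ in $c(a)$.

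\begin{center}
\begin{tabular}{cccl}
\toprule
$a_{0}a_{1}a_{2}a_{3}$ & $\{v,v+1\}$ present & $\{v,v+3\}$ present & path $P$\\
\midrule
$1111$ & $0,1,2,3$ & $0,1,2,3$ & $(0,1,2,3,4)$\\
$1011$ & $0,2,3$   & $1$       & $(0,1,4,3,2)$\\
$1010$ & $0,2$     & $0,2$     & $(0,3,2,5,4)$\\
$1100$ & $0,1$     & $0,1$     & $(3,0,1,4,5,6)$\\
$0001$ & $3$       & $0,1,2$   & $(0,3,4,1,-2)$\\
\bottomrule
\end{tabular}
\end{center}

In every row $P$ meets all four residue classes modulo $4$, so its translates $P+4k$, which lie in $c(a)$, cover all the vertices. In every row $P$ also contains both $0$ and $4$, so consecutive translates share a vertex. Hence $c(a)$ is connected.
\end{proof}

\begin{remark}\label{rem:credit}
The ingredients of this example are familiar. The sixteen words $(a_{0},\dots,a_{3},a_{0}+s,\dots,a_{3}+s)$ form the extended Hamming code of length $8$. We have placed this code on a $4$-cycle with doubled edges and pulled it back to the cyclic cover $G_{n}$. The use of cyclic covers to obtain infinitely many examples comes from \cite[Section~5]{Tian}. The graph $G_{n}$ itself is the $4$-regular analogue of the cubic graphs with which Alon \cite[Section~4]{AlonConn} shows that $f(3)\ge 4$.
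\end{remark}

\section{Raising the degree}\label{sec:step}

The next lemma carries an example from each degree to the next.

\begin{lemma}[Three copies]\label{lem:step}
Let $d\ge 2$, and let $H$ be a $d$-regular bipartite graph with a $d$-encoding. Then some $(d+1)$-regular bipartite graph $H'$ on $3|V(H)|$ vertices has a $(d+1)$-encoding.
\end{lemma}

\begin{proof}
As $H$ is simple and $d$-regular, its sides $X$ and $Y$ satisfy $|X|=|Y|\ge d$. Take disjoint copies $H_{1},H_{2},H_{3}$ of $H$, where $H_{i}$ has sides $X_{i},Y_{i}$ and a $d$-encoding $c_{i}$. For each $ij\in\{12,23,31\}$ add a perfect matching $M_{ij}$ between $Y_{i}$ and $X_{j}$. The resulting graph $H'$ is simple, $(d+1)$-regular and bipartite, with sides $X_{1}\cup X_{2}\cup X_{3}$ and $Y_{1}\cup Y_{2}\cup Y_{3}$.

Let $e_{1},\dots,e_{d+1}$ be the unit vectors of $\FF_{2}^{d+1}$, and let $\pi_{i}\colon\FF_{2}^{d+1}\to\FF_{2}^{d}$ delete the $i$th coordinate. Let $\mu_{ij}\colon\FF_{2}^{d+1}\to\FF_{2}^{M_{ij}}$ be a linear map that sends both $e_{i}$ and $e_{j}$ to the whole matching $M_{ij}$, and sends the other $d-1$ unit vectors to distinct single edges. Since $|M_{ij}|\ge d$, these $d-1$ single edges and the set $M_{ij}$ are linearly independent. Thus
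\begin{equation}\label{eq:kernels}
\ker\pi_{i}=\{0,e_{i}\},\qquad \ker\mu_{ij}=\{0,e_{i}+e_{j}\}.
\end{equation}
Define a linear map $c'\colon\FF_{2}^{d+1}\to\FF_{2}^{E(H')}$ by the disjoint union
\[
c'(a)=c_{1}(\pi_{1}a)\cup c_{2}(\pi_{2}a)\cup c_{3}(\pi_{3}a)\cup\mu_{12}(a)\cup\mu_{23}(a)\cup\mu_{31}(a).
\]
We check that $c'(a)$ is connected for $a\ne 0$.

\smallskip
\noindent\emph{The case $a\notin\{e_{1},e_{2},e_{3}\}$.} By \eqref{eq:kernels}, each $\pi_{i}a$ is nonzero, so $c'(a)$ connects each of the three copies internally. The vectors $e_{1}+e_{2}$, $e_{2}+e_{3}$ and $e_{3}+e_{1}$ are distinct, so at most one of the sets $\mu_{ij}(a)$ is empty. Any two nonempty ones link the three copies together.

\smallskip
\noindent\emph{The case $a\in\{e_{1},e_{2},e_{3}\}$.} By cyclic symmetry of the indices we may take $a=e_{1}$. Then $c'(a)$ connects $H_{2}$ and $H_{3}$ internally, and the edge $\mu_{23}(e_{1})$ joins them. Moreover $c'(a)$ contains all of $M_{12}$ and all of $M_{31}$, and these two matchings join every vertex of $H_{1}$ to $H_{2}$ or $H_{3}$.
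\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge 2$, start with the graph $G_{n}$ of Lemma~\ref{lem:base} and apply Lemma~\ref{lem:step} a total of $d-4$ times. The result is a simple $d$-regular bipartite graph $H$ on $4n\cdot 3^{d-4}$ vertices with a $d$-encoding, and hence with a linear connectivity code of dimension $d$. Different values of $n$ give graphs of different orders. By Lemma~\ref{lem:upper} each of them has $m(H)=2^{d}$, and no $d$-regular graph has a larger value. Therefore $f(d)=2^{d}$.
\end{proof}

\section{Complete bipartite graphs}\label{sec:kdd}

In a complete bipartite graph the degree can be raised by adding just two vertices.

\begin{proof}[Proof of Proposition~\ref{prop:kdd}]
By Lemma~\ref{lem:upper} it suffices to find a $d$-encoding of $K_{d,d}$. Lemma~\ref{lem:base} provides one for $d=4$, since $G_{2}=K_{4,4}$. Suppose that $c$ is a $d$-encoding of $K_{d,d}$, with sides $x_{1},\dots,x_{d}$ and $y_{1},\dots,y_{d}$, and add vertices $x_{0},y_{0}$ to form $K_{d+1,d+1}$. Let $\one\in\FF_{2}^{d}$ be the all-ones vector, and let $L$ be the linear map of $\FF_{2}^{d}$ that adds the second coordinate to the first. Then $L$ is invertible and $L\one\ne\one$.

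For $(a,t)\in\FF_{2}^{d}\times\FF_{2}$ let $c'(a,t)$ consist of $c(a)$, the edge $x_{0}y_{0}$ if $t=1$, the edges $x_{0}y_{j}$ with $(a+t\one)_{j}=1$, and the edges $x_{j}y_{0}$ with $(La+t\one)_{j}=1$, where $1\le j\le d$. The map $c'$ is linear, and $c'(0,1)$ is a spanning double star. If $a\ne 0$, then $c(a)$ connects the old vertices, and it remains to attach $x_{0}$ and $y_{0}$. When $t=0$, each of them has an old neighbour, because $a$ and $La$ are nonzero. When $t=1$, they are adjacent and at least one of them has an old neighbour, because $a$ and $La$ cannot both equal $\one$. So $c'$ is a $(d+1)$-encoding.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We close with three comments on the scope of the method.

\begin{enumerate}
\item[(a)] \emph{Dropping bipartiteness.} Tian \cite[Section~6]{Tian} asks for a uniform non-bipartite construction. Lemma~\ref{lem:step} gives one for $d\ge 5$, since its connectivity argument works for any partition of $V(H)$ into two sets $X,Y$ of equal size. In the last application of the lemma, choose the partition and the matchings so that $M_{12}$ joins two vertices in the same colour class of $H_{1}$ to the two ends of an edge of $H_{2}$. These three edges and an even path in $H_{1}$ form an odd cycle.
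\item[(b)] \emph{The number of vertices.} Our graphs have order $4n\cdot 3^{d-4}$, and the lifts in \cite{Tian} have order $2dp$ for primes $p>2^{d}-1$. Neither construction decides whether, for each $d\ge 4$, examples exist of every sufficiently large even order.
\item[(c)] \emph{Prescribed host graphs.} We build the graph together with its code, whereas the theorem of \cite{AlonConn} applies to every sufficiently good expander of large degree. In particular, our proof does not address Alon's question whether all $d$-regular Ramanujan graphs with $d\ge 4$ have $m(H)=2^{d}$.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AlonConn}
N.~Alon, \emph{Connectivity graph-codes}, Random Structures Algorithms \textbf{65} (2024); arXiv:2308.07653.

\bibitem{AlonSurvey}
N.~Alon, \emph{Graph-codes: questions, results and methods}, Takagi Lectures, Tokyo, 2025,
\url{https://web.math.princeton.edu/~nalon/PDFS/gcs4.pdf}.

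\bibitem{AGKMS}
N.~Alon, A.~Gujgiczer, J.~K\"orner, A.~Milojevi\'c and G.~Simonyi, \emph{Structured codes of graphs}, SIAM J. Discrete Math. \textbf{37} (2023), 379--403.

\bibitem{BGMW}
B.~Bai, Y.~Gao, J.~Ma and Y.~Wu, \emph{Phase transitions of structured codes of graphs}, arXiv:2307.08266 (2023).

\bibitem{Tian}
C.~Tian, \emph{Alon's question on connectivity graph-codes: $f(d)=2^{d}$ for every $d\ge 4$}, arXiv:2609.02953 (2026).

\end{thebibliography}

\end{document}
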